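\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bn}[1]{\|#1\|_{\mathrm b}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Base norm spaces at infinite levels]{Noncommutative base norm spaces at infinite and von Neumann algebraic levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blecher and Hay proved that the predual of a dual operator system is a noncommutative base norm space: at each finite matrix level its norm is computed from decompositions into normal completely positive maps. We extend this to all cardinal levels, and indeed to all injective von Neumann algebras in place of the matrices, for elements satisfying a Lusin type measurability condition. Neither hypothesis can be weakened. Injectivity is necessary, and every separable nonreflexive operator $*$-space has an equivalent noncommutative base for which only the measurable elements are differences of positive ones. Thus the unrestricted extension is false. We determine the operator spaces, the Banach spaces, and the von Neumann algebras for which it is always true.
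\end{abstract}

\maketitle

\section{Introduction}

In a classical base norm space the norm of a vector is the least cost of writing it as a difference of positive vectors. These spaces are the preduals of dual order unit spaces \cite{Ell}. Blecher and Hay recently found the noncommutative (nc) form of this duality: a complete matrix ordered matrix normed space $E$ is a nc base norm space if and only if $E^*$ is a dual operator system \cite[Theorem 4.8]{BH}. The base $K=(K_n)$ is then the normal matrix state space of $E^*$. The heart of their theorem is the \emph{base norm formula}
\begin{equation}\label{bnf}
\|x\|=\inf\{\|c_1^2+c_2^2\| : x=c_1k_1c_1-c_2k_2c_2,\ c_i\in M_n^+,\ k_i\in K_n\}
\end{equation}
for $x\in M_n(E)_{\sa}$ and $n\in\bN$. This is a weak* continuous version of Wittstock's decomposition theorem \cite{Wit}.

In the nc convexity of Davidson and Kennedy \cite{DK} it is essential to let $n$ be an infinite cardinal. For the dual of an operator system, \eqref{bnf} does hold at these levels \cite[Theorem 4.13]{BH}. For preduals the proof in \cite{BH} uses a weak* continuous extension which, as is noted there, is unavailable for infinite $n$. Further characterizations of nc base norm spaces appear in \cite{BP}, where the Davidson--Kennedy setting is deferred, and the duality of more general matrix ordered spaces is studied in \cite{HKM,AO,NT}. We know of no work deciding whether \eqref{bnf} holds for preduals at infinite levels. We answer this here, allowing any von Neumann algebra $N$ as a `level'.

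Section \ref{meas} introduces \emph{measurable} elements. For $N=M_n$ these are the matrices each of whose columns is the norm limit of its finite truncations. For $N=L^\infty[0,1]$ they are the bounded Bochner measurable functions. In Section \ref{pos} we prove our extension of the theorem of Blecher and Hay (Theorem \ref{main}): \eqref{bnf} holds for all measurable selfadjoint elements at level $N$, in every nc base norm space, if and only if $N$ is injective.

Section \ref{neg} shows that measurability is exactly the right hypothesis. Every separable nonreflexive operator $*$-space has an equivalent nc base such that, at every injective level, a nonmeasurable selfadjoint element is not a difference of positive elements at all (Theorem \ref{sharp}). With no separability assumption we obtain a dichotomy (Corollary \ref{card}): \eqref{bnf} holds at all cardinal levels for every equivalent nc base on $E$ if and only if $E$ is reflexive or all bounded columns over $E$ converge.

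Section \ref{ex} contains examples and two classifications. A single function system shows that the levels at which \eqref{bnf} always holds are just the products of finite matrix algebras (Theorem \ref{levels}). We then find all pairs $(X,N)$, with $X$ an infinite dimensional Banach space and $N_*$ separable, such that \eqref{bnf} holds at level $N$ for every nc base norm structure on $X$ (Theorem \ref{banach}).

We treat complex scalars only. Also, our necessary and sufficient conditions concern all bases on a given space. We do not have an intrinsic criterion for one fixed base. The Remark after Theorem \ref{levels} shows that even the existence of decompositions depends on the predual, and not only on the operator system.

We now fix notation; see \cite{BLM} for operator spaces. All spaces are complete. An \emph{operator $*$-space} is an operator space with a conjugate linear involution which is isometric at every matrix level. A \emph{nc base norm space} \cite[Definition 4.1]{BH} is an operator $*$-space $E$ with closed proper matrix cones and a positive functional $f$, such that the sets $K_n=\{x\in M_n(E)_+ : f^{(n)}(x)=I_n\}$ lie in the unit balls and \eqref{bnf} holds for $n\in\bN$. Then $E^*$ is a dual operator system with identity $f$, which we write as $1$, and $M_n(E)_+$ consists of the normal completely positive maps $E^*\to M_n$. Here `normal' means weak* continuous. The operator space predual of any dual operator system is of this kind \cite{BH} (see also \cite{BM}). An \emph{equivalent nc base} on an operator $*$-space is a nc base norm structure, with the same involution, whose matrix norms are equivalent to the given ones uniformly in the level.

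For a von Neumann algebra $N\subset B(H)$ and an operator $*$-space $E$, let $N(E)$ be the Banach space of normal completely bounded maps $E^*\to N$, with the completely bounded norm. It is an $N$-bimodule with an involution. If $N=M_n=B(\ell^2_n)$ for a cardinal $n$, then $N(E)=M_n(E)$, the matrices whose finite submatrices are uniformly bounded \cite[Section 1.6]{BLM}. In general the norm of $x\in N(E)$ is the supremum of the norms of its compressions to finite dimensional subspaces of $H$, and these are finite matrices over $E$. We regard the algebraic tensor product $N\otimes E$ as a subspace of $N(E)$, with $(a\otimes y)(v)=v(y)a$.

If $E$ is a nc base norm space, $N(E)_+$ denotes the completely positive elements of $N(E)$, and $K_N$ the unital ones among them. For $x\in N(E)_{\sa}$ put
\[
\bn{x}=\inf\{\|y(1)+z(1)\| : x=y-z,\ y,z\in N(E)_+\}\in[0,\infty].
\]
By (1) below, this is the right side of \eqref{bnf} with $N$ and $K_N$ in place of $M_n$ and $K_n$. We say that \emph{the base norm formula holds at level $N$} if $\bn{x}=\|x\|$ for all $x\in N(E)_{\sa}$. The next lemma is routine; its first part is essentially \cite[Lemma 2.2]{CE}.

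\begin{lemma}\label{basic}
Let $E$ be a nc base norm space and $N$ a von Neumann algebra.
\begin{enumerate}
\item Each $y\in N(E)_+$ equals $ckc$, with $c=y(1)^{1/2}$ and $k\in K_N$.
\item $\|x\|\le\bn{x}$ for $x\in N(E)_{\sa}$.
\item If $\bn{x_i}\le1$, and $g_i\in N$ satisfy $\sum_i g_i^*g_i\le1$, then $\sum_i g_i^*x_ig_i$ converges point-weak* to an element $x\in N(E)$ with $\bn{x}\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p$ be the support of $c$. If $0\le v\le1$ then $0\le y(v)\le c^2$. So there is a unique linear map $k':E^*\to pNp$ with $y=ck'c$. It is completely positive and $k'(1)=p$. Its coefficients at vectors in $cH$ lie in $E$, so by density it is normal. Take $k=k'+p^\perp\otimes k''$ for any $k''\in K_1$.

(2) Write $c_1k_1c_1-c_2k_2c_2=[c_1\ c_2]\,(k_1\oplus(-k_2))\,[c_1\ c_2]^*$.

(3) Given $t>1$, write $x_i=y_i-z_i$ with $y_i,z_i$ positive and $y_i(1)+z_i(1)\le t$. The sums $y=\sum_i g_i^*y_ig_i$ and $z=\sum_i g_i^*z_ig_i$ converge point-weak* to completely positive maps with $y(1)+z(1)\le t$. For $\omega\in N_*^+$, the series for $\omega\circ y$ and $\omega\circ z$ converge absolutely in $E$. Hence $y$ and $z$ are normal.
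\end{proof}

We will often use Chebyshev's inequality in the following form. If $b\in N_+$, $\gamma>0$ and $\omega\in N_*^+$, then the spectral projection $q=\chi_{(\gamma^2,\infty)}(b)$ satisfies
\begin{equation}\label{cheb}
\omega(q)\le\gamma^{-2}\omega(b),\qquad q^\perp bq^\perp\le\gamma^2 .
\end{equation}
In particular $\|dq^\perp\|\le\gamma$ whenever $d^*d\le b$.

\section{Measurable elements}\label{meas}

Throughout this section $E$ is an operator $*$-space. The following definition is modelled on the noncommutative Egorov and Lusin theorems \cite{Sai}. It does not involve an order, and it is unaffected by passing to equivalent matrix norms.

\begin{definition}
An element $x\in N(E)$ is \emph{measurable} if for all $\omega\in N_*^+$ and $\epsilon>0$ there is a projection $q\in N$ with $\omega(q)<\epsilon$ and $\dist(xq^\perp,N\otimes E)<\epsilon$.
\end{definition}

\begin{lemma}\label{mod}
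The measurable elements form a norm closed $N$-subbimodule of $N(E)$ containing $N\otimes E$.
\end{lemma}

\begin{proof}
Only sums and right multiples need an argument. Let $x_1,x_2$ be measurable contractions, and let $c_1,c_2\in N$ be contractions. Choose projections $q_i$ with $\omega(c_i^*q_ic_i)<\epsilon^3$ and $\dist(x_iq_i^\perp,N\otimes E)<\epsilon$. Applying \eqref{cheb} to $b=\sum_i c_i^*q_ic_i$ and $\gamma=\epsilon$, we get $q$ with $\omega(q)<2\epsilon$ and $\|q_ic_iq^\perp\|\le\epsilon$. Then $x_ic_iq^\perp=x_iq_i^\perp c_iq^\perp+x_iq_ic_iq^\perp$ is within $2\epsilon$ of $N\otimes E$.
\end{proof}

A column over $E$ is \emph{bounded} if its finite truncations are bounded in norm, and it \emph{converges} if they form a Cauchy net. If all bounded countable columns converge, then so do bounded columns of any length. We abbreviate the Radon--Nikod\'ym property to RNP.

\begin{prop}\label{ident}
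\begin{enumerate}
\item For any cardinal $n$, a matrix in $M_n(E)$ is measurable if and only if each of its columns converges.
\item For $N=L^\infty[0,1]$, all elements of $N(E)$ are measurable if and only if $E$ has the RNP.
\item Let $N=L^\infty[0,1]\bar\otimes M_n$ with $n\le\aleph_0$. Suppose that $E$ has the RNP, and that either $n$ is finite or all bounded columns over $E$ converge. Then all elements of $N(E)$ are measurable.
\item If $N=\prod_iN_i$ and all elements of each $N_i(E)$ are measurable, then so are all elements of $N(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $p_S$ for the diagonal projection of a finite set $S$ of indices. If the columns of $x$ converge then $xp_S=\lim_Tp_Txp_S$ in norm, so we may take $q^\perp=p_S$ for a large $S$. Conversely, let $x$ be measurable and let $\omega$ be the $j$th diagonal state. For $q$ as in the definition, $\|qe_{jj}\|<\epsilon^{1/2}$. Thus $xe_{jj}$ is within $\epsilon+\epsilon^{1/2}\|x\|$ of $(M_n\otimes E)e_{jj}$. The latter space consists of convergent columns, so $xe_{jj}$ converges.

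(2) Here $N(E)$ is isometrically the space of bounded operators $L^1[0,1]\to E$. It contains the Bochner space $L^\infty([0,1],E)$ as a closed subspace, with equality exactly when $E$ has the RNP \cite[Chapters III and V]{DU}. Elements of the Bochner space are measurable, by Egorov's theorem. Conversely, let $x$ be measurable. Intersecting a sequence of sets given by the definition, we find sets $A$ of measure arbitrarily near $1$ with $x\chi_A$ in the closure of $N\otimes E$. So $x$ is in the Bochner space.

(3) The entries of $x\in N(E)$ are bounded Bochner measurable functions $g_{ij}$. The norm of a finite submatrix of $x$ is the essential supremum of its pointwise norms. Hence $g(t)=[g_{ij}(t)]$ lies in $M_n(E)$ for almost all $t$, and for finite $S$ we have $p_Tg(t)p_S\to g(t)p_S$ in norm almost everywhere. By Egorov's theorem, $g(t)p_S$ is a uniform limit of simple functions, with values in the finite matrices, on a set $A$ of measure near $1$. Take $q^\perp=\chi_A\otimes p_S$.

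(4) A normal functional is concentrated, up to $\epsilon$, on finitely many summands.
\end{proof}

\section{The base norm at injective levels}\label{pos}

The idea is to split off from a measurable $x$ a piece that comes from a finite level, and to repeat the process on the remainder. The splitting uses a slowly varying partition of unity, as in Arveson's work on quasicentral approximate units \cite{Arv}.

In the next three lemmas $E$ is a nc base norm space, $x\in N(E)_{\sa}$ is measurable with $\|x\|\le1$, and $\omega\in N_*^+$. Given $\gamma>0$, measurability lets us write
\begin{equation}\label{dec}
x=x_0+xp_0+r,\qquad \|r\|\le\gamma,\qquad \omega(p_0)<\gamma^2/2,
\end{equation}
where $p_0$ is a projection and $x_0=\sum_ja_j\otimes y_j$ is a finite sum. By scaling the $a_j$ we assume that $\sum_j\|y_j\|\le1$.

\begin{lemma}\label{chain}
For each $\gamma>0$ there is $\omega'\in N_*^+$ with the following property. Every projection $q'\in N$ with $\omega'(q')<1$ is dominated by a projection $q\in N$ with $\omega(q)<1$ and $\|q'xq^\perp\|\le3\gamma$.
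\end{lemma}

\begin{proof}
For a projection $q'$ put
\[
b=q'^\perp\Big(p_0+\sum_ja_j^*q'a_j\Big)q'^\perp,\qquad q=q'+\chi_{(\gamma^2,\infty)}(b).
\]
Then $q$ is a projection. Since $q^\perp\le q'^\perp$, \eqref{cheb} gives $\|p_0q^\perp\|\le\gamma$ and $\|q'a_jq^\perp\|\le\gamma$. So $\|q'xq^\perp\|\le3\gamma$ by \eqref{dec}. Also $\omega(q)\le\omega(q')+\gamma^{-2}\omega(b)$, and the right side tends to $\gamma^{-2}\omega(p_0)<1$ as $q'\to0$ $\sigma$-strongly. The sets $\{q':\omega'(q')<1\}$, for $\omega'\in N_*^+$, form a base of $\sigma$-strong neighborhoods of $0$ among the projections. This proves the lemma.
\end{proof}

\begin{lemma}\label{approx}
Let $N$ be injective and $\gamma>0$. There are a selfadjoint $x'\in N\otimes E$ with $\bn{x'}\le1$, and a projection $q$ with $\omega(q)<1$, such that $\|(x-x')q^\perp\|\le5\gamma$.
\end{lemma}

\begin{proof}
Injective von Neumann algebras are semidiscrete (\cite{Con}; see \cite[Sections 3.8 and 9.3]{BO}). That is, the identity of $N$ is the point-weak* limit of a net of maps $\theta=\beta\circ\alpha$, where $\alpha:N\to M_l$ and $\beta:M_l\to N$ are normal completely positive contractions and $l$ is finite. By the Kadison--Schwarz inequality $\omega(|\theta(a)-a|^2)\to0$ for all $a\in N$. So we may fix $\theta$ for which
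\[
b=p_0+\theta(p_0)+\sum_j|\theta(a_j)-a_j|^2
\]
satisfies $\omega(b)<\gamma^2$. Let $q$ be as in \eqref{cheb}, and let $x'=\theta\circ x\in N\otimes E$. By \eqref{bnf} at the finite level $l$, we have $\bn{x'}\le\bn{\alpha\circ x}\le1$.

Now apply $\theta$ to \eqref{dec}. We have $\|(x_0-\theta\circ x_0)q^\perp\|\le\gamma$, $\|xp_0q^\perp\|\le\gamma$, and $\|r-\theta\circ r\|\le2\gamma$. Finally, let $\theta=W^*\pi(\cdot)W$ be a Stinespring representation. Then
\[
\|(\theta\circ(xp_0))q^\perp\|\le\|\pi(p_0)Wq^\perp\|=\|q^\perp\theta(p_0)q^\perp\|^{1/2}\le\gamma .\qedhere
\]
\end{proof}

\begin{lemma}\label{split}
Let $N$ be injective and $\epsilon>0$. There are $c,s\in N_+$ with $c^2+s^2=1$ and $\omega(s^2)<1$, and a selfadjoint $x'\in N\otimes E$ with $\bn{x'}\le1$, such that
\[
\|x-cx'c-sxs\|\le\epsilon .
\]
\end{lemma}

\begin{proof}
Fix $m\ge2$ and $\gamma>0$. Put $\omega_1=\omega$, and for $j<m$ let $\omega_{j+1}$ be the functional that Lemma \ref{chain} associates with $\omega_j$. Lemma \ref{approx} gives $x'$ and $q_m$ with $\omega_m(q_m)<1$ and $\|(x-x')q_m^\perp\|\le5\gamma$. Working backwards with Lemma \ref{chain}, we obtain projections $q_m\le q_{m-1}\le\dots\le q_1$ with
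\[
\omega_j(q_j)<1,\qquad\|q_{j+1}xq_j^\perp\|\le3\gamma\qquad(1\le j<m).
\]
Set $q_0=1$, $q_{m+1}=0$, and $r_j=q_j-q_{j+1}$ for $0\le j\le m$. If $i\ge j+2$ then $r_i\le q_{j+2}$ and $r_j\le q_{j+1}^\perp$. As $x$ is selfadjoint, it follows that $\|r_ixr_j\|\le3\gamma$ whenever $|i-j|\ge2$.

Let $c=\sum_j\cos(\frac{j\pi}{2m})r_j$ and $s=\sum_j\sin(\frac{j\pi}{2m})r_j$. Then $s^2\le q_1$, so $\omega(s^2)<1$. Moreover
\[
x-cxc-sxs=\sum_{i,j}\Big(1-\cos\frac{(i-j)\pi}{2m}\Big)r_ixr_j .
\]
The diagonal terms vanish, and $\sum_jr_{j+1}xr_j$ and its adjoint are contractions. Since $c=q_m^\perp c$, we also have $\|c(x-x')c\|\le5\gamma$. Therefore
\[
\|x-cx'c-sxs\|\le2\Big(1-\cos\frac{\pi}{2m}\Big)+3(m+1)^2\gamma+5\gamma .
\]
Choose $m$ large and then $\gamma$ small.
\end{proof}

\begin{theorem}\label{main}
A von Neumann algebra $N$ is injective if and only if the following holds. For every dual operator system with operator space predual $E$, and every measurable $x\in N(E)_{\sa}$,
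\[
\|x\|=\inf\{\|c_1^2+c_2^2\| : x=c_1k_1c_1-c_2k_2c_2,\ c_i\in N_+,\ k_i\in K_N\}.
\]
\end{theorem}

\begin{proof}
Let $N$ be injective, and let $x$ be selfadjoint and measurable with $\|x\|\le1$. By Lemma \ref{basic} it suffices to show that $\bn{x}\le1$.

We first show that $\bn{pxp}\le1$ if $p$ is a $\sigma$-finite projection, say the support of a normal state $\rho$. Fix $0<\epsilon<1$ and put $d_0=p$. Given $d_{j-1}$, apply Lemma \ref{split} to $x$, with error $2^{-j}\epsilon$ and $\omega=j\rho(d_{j-1}^*\,\cdot\,d_{j-1})$. This gives $c_j,s_j,x_j'$. Put
\[
u_j=x-c_jx_j'c_j-s_jxs_j,\qquad g_j=c_jd_{j-1},\qquad d_j=s_jd_{j-1}.
\]
Since $g_j^*g_j+d_j^*d_j=d_{j-1}^*d_{j-1}$, we have $\sum_jg_j^*g_j\le p$. Also $\rho(d_j^*d_j)<1/j$, so $d_j^*d_j$ decreases to $0$ in $pNp$. By induction,
\[
pxp=\sum_{j\le n}g_j^*x_j'g_j+\sum_{j\le n}d_{j-1}^*u_jd_{j-1}+d_n^*xd_n .
\]
Let $n\to\infty$. The last term tends to $0$ point-weak*. By Lemma \ref{basic}(3) the first sum tends to some $y_0$ with $\bn{y_0}\le1$. The second sum converges in norm to $\epsilon x_1$, where $x_1=px_1p$ is a selfadjoint contraction, measurable by Lemma \ref{mod}. Thus $pxp=y_0+\epsilon x_1$. Repeating the argument with $x_1$ in place of $x$, and so on, gives $pxp=\sum_{n\ge0}\epsilon^ny_n$ with $\bn{y_n}\le1$. So $\bn{pxp}\le(1-\epsilon)^{-1}$ by Lemma \ref{basic}(3), and hence $\bn{pxp}\le1$.

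To pass to $x$ itself, let $p$ and $\rho$ be as above. Choose projections $q_n$ and $z_n\in N\otimes E$ with $\rho(q_n)\to0$ and $\|xq_n^\perp-z_n\|\to0$. Then $q_np\to0$ strongly, so $z_n(v)p\to x(v)p$ strongly for all $v\in E^*$. Let $p'$ be the join of $p$ and the range projections of $ap$, where $a$ runs over the countably many coefficients in $N$ of the $z_n$. Each of these range projections is equivalent to a subprojection of $p$. So $p'$ is $\sigma$-finite, and $xp=p'xp$. Iterating and taking the supremum gives a $\sigma$-finite projection above $p$ whose range is invariant under the selfadjoint set $x(E^*)$. Hence the least projection above $p$ commuting with $x(E^*)$ is $\sigma$-finite. By Zorn's lemma there are $\sigma$-finite projections $p_i$ commuting with $x(E^*)$ such that $\sum_ip_i=1$. Now $x=\sum_ip_i(p_ixp_i)p_i$, and Lemma \ref{basic}(3) gives $\bn{x}\le1$.

Conversely, take $E=(\ell^\infty_n)^*$ with $n$ finite, so that all elements of $N(E)$ are measurable. On selfadjoint maps $\bn{\cdot}$ is Haagerup's decomposable norm. Taking real and imaginary parts, the formula gives $\|T\|_{\rm dec}\le2\|T\|_{\rm cb}$ for all $n$ and all $T:\ell^\infty_n\to N$. By \cite[Theorem 2.1]{Haa}, such an inequality, with a constant independent of $n$, implies that $N$ is injective.
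\end{proof}

With Proposition \ref{ident}(1) and Lemma \ref{basic}(1) this yields the following.

\begin{cor}\label{cols}
Let $E$ be a nc base norm space and let $n$ be any cardinal. Every element of $M_n(E)_+$ has the form $ckc$ with $c\in M_n^+$ and $k\in K_n$, and \eqref{bnf} holds for every $x\in M_n(E)_{\sa}$ whose columns converge.
\end{cor}

\section{Bases with few positive elements}\label{neg}

We now construct bases showing that Theorem \ref{main} is optimal. The construction starts from a triangular system in the style of James \cite{Jam}. It has classical relatives in the convex sets with empty interior of Matou\v{s}kov\'a and Stegall \cite{MS}, and in Schachermayer's sums of Radon--Nikod\'ym sets \cite{Sch}.

\begin{theorem}\label{sharp}
Let $E$ be a nonreflexive operator $*$-space.
\begin{enumerate}
\item If $E$ is separable, it has an equivalent nc base such that, for every injective von Neumann algebra $N$,
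\[
N(E)_+-N(E)_+=\{x\in N(E)_{\sa}: x\text{ is measurable}\}.
\]
\item In general, let $N$ be injective with separable predual, let $x\in N(E)_{\sa}$ be nonmeasurable, and let $t<\infty$. Then $E$ has an equivalent nc base, with norm $\tn{\cdot}$, for which $\bn{x}>t\tn{x}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Unless triple bars are used, norms and distances refer to the given operator space structure. Choose selfadjoint $e\in E$ and $f\in E^*$ with $\|e\|=\|f\|=f(e)=1$. Let $Y=\ker f$, so that $Y_{\sa}$ is a nonreflexive real Banach space. Fix a sequence $(z_n)$ in $Y_{\sa}$. In case (1) we choose it with dense span in $Y$. In case (2) we choose it so that the closed span of $e$ and the $z_n$ contains $\omega\circ x$ for all $\omega\in N_*$. We also fix $\delta$, with $\delta=0$ in case (1) and $0<\delta\le1$ in case (2).

\smallskip
\emph{Step 1: a triangular system.} By Riesz's lemma there is $\sigma\in(Y_{\sa})^{**}$ of norm $1$ at distance greater than $\frac12$ from $Y_{\sa}$. Put $F_1=\bC z_1$. Suppose that a finite dimensional selfadjoint subspace $F_n\subset Y$ has been chosen. Since $\sigma$ is at distance greater than $\frac12$ from $(F_n)_{\sa}$, there is a selfadjoint contractive functional $w_n$ on $Y$, vanishing on $F_n$, with $\sigma(w_n)>\frac12$. By Goldstine's theorem there is a contraction $s_n\in Y_{\sa}$ with $w_j(s_n)>\frac12$ for all $j\le n$. Put $F_{n+1}=F_n+\bC s_n+\bC z_{n+1}$.

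Let $Y_0$ be the closure of $\bigcup_nF_n$. Any weak* cluster point of $(w_n)$ vanishes on $Y_0$. Subtracting one from every $w_n$, and then setting $w_n(e)=0$, we obtain selfadjoint $w_n\in E^*$ with
\begin{equation}\label{tri}
\|w_n|_Y\|\le2,\qquad w_n|_{F_n}=0,\qquad w_n(s_m)>\tfrac12\quad(n\le m),
\end{equation}
such that
\begin{equation}\label{null}
\liminf_n|w_n(y)|=0\qquad(y\in E).
\end{equation}

\smallskip
\emph{Step 2: the cones.} Let $\pi_0:Y\to B(H_0)$ be a complete isometry. For $n\ge1$, let $\pi_n:Y\to B(H_n)$ be the quotient map onto $Y/F_n$ followed by a complete isometry. For $\lambda\in\bC$, $y\in Y$ and $n\ge1$ define
\[
\Phi_0(\lambda e+y)=\begin{bmatrix}\lambda&\pi_0(y^*)^*\\ \pi_0(y)&\lambda\end{bmatrix},\qquad
\Phi_n(\lambda e+y)=\begin{bmatrix}\delta\lambda+w_n(y)&\pi_n(y^*)^*\\ \pi_n(y)&\lambda\end{bmatrix}.
\]
These are bounded selfadjoint linear maps. Call a selfadjoint matrix over $E$ positive if its image under every $\Phi_n$, $n\ge0$, is positive. This defines closed matrix cones, which are proper since $\Phi_0$ is one-to-one. Clearly $e\ge0$. By Schur complements, the positive elements of $M_l(E)$ on which $f^{(l)}$ equals $I_l$ form the set $K_l=I_l\otimes e+L_l$. Here $L_l$ consists of the contractions $y\in M_l(Y)_{\sa}$ with
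\begin{equation}\label{con}
\pi_n^{(l)}(y)^*\pi_n^{(l)}(y)\le\big(\delta I_l+w_n^{(l)}(y)\big)\otimes1\qquad(n\ge1).
\end{equation}
The set $L_l$ is closed and convex and contains $0$.

Suppose that $a\otimes e+y\ge0$, with $a\in M_l$ and $y\in M_l(Y)$. Applying $\Phi_0$ shows that $a\ge0$ and $y=pyp$, where $p$ is the support of $a$. So $f$ is strictly positive. Moreover $a\otimes e+y=a^{1/2}ka^{1/2}$, where $k=I_l\otimes e+a^{-1/2}ya^{-1/2}\in K_l$ and the inverse is taken on the range of $p$.

\smallskip
\emph{Step 3: the base norm.} For $u\in M_l(E)_{\sa}$ let $\tn{u}$ be the right side of \eqref{bnf} for this $K_l$. Elements of $K_l$ have norm at most $2$, so $\|u\|\le2\tn{u}$ as in Lemma \ref{basic}(2).

For the reverse inequality, let $y\in M_l(F_{m+1})_{\sa}$ with $\|y\|\le\frac1{64}$, and put $g=\frac18I_l\otimes s_m$. We claim that $g\pm y\in L_l$. If $n>m$ then $\pi_n$ and $w_n$ vanish on $F_{m+1}$, so \eqref{con} is trivial. If $n\le m$ then \eqref{tri} gives
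\[
w_n^{(l)}(g\pm y)\ge\tfrac1{16}-\tfrac2{64}>\big(\tfrac9{64}\big)^2\ge\|g\pm y\|^2 .
\]
This proves the claim.

Any $y\in M_l(Y_0)_{\sa}$ with $\|y\|<\frac1{64}$ is a sum $\sum_j\lambda_jy_j$, where $\lambda_j\ge0$, $\sum_j\lambda_j\le1$, and each $y_j$ is as in the claim for some $m$. So again there is $g$ with $g\pm y\in L_l$. Then
\[
y=\tfrac12(I_l\otimes e+g+y)-\tfrac12(I_l\otimes e+g-y),
\]
so that $\tn{y}\le1$. Now if $u=a\otimes e+y$ is selfadjoint, then $\tn{a\otimes e}\le\|a\|\le\|u\|$ and $\|y\|\le2\|u\|$. Hence
\begin{equation}\label{129}
\tn{u}\le129\|u\|\qquad\big(u\in M_l(\bC e+Y_0)_{\sa}\big).
\end{equation}
In case (1) this covers all of $M_l(E)_{\sa}$. In case (2), $L_l$ contains every $y\in M_l(Y)_{\sa}$ with $\|y\|\le\delta/3$, and so $\tn{u}\le(1+6/\delta)\|u\|$ for all selfadjoint $u$.

In both cases the cones are generating, every positive element is of the form $ckc$, and $\tn{\cdot}$ is nondegenerate. Thus $E$ is a matrix base ordered space in the sense of \cite{BH}. For such a space, \cite[Theorem 4.4]{BH} says that the norms $\tn{\cdot}$, extended to all matrices by passing to $\left[\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right]$, give a nc base norm structure provided that the cones are closed. The estimates above show that these norms are uniformly equivalent to the given ones, so the cones are indeed closed. We have constructed an equivalent nc base.

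\smallskip
\emph{Step 4: positive elements at level $N$.} Let $N\subset B(H)$ be injective, let $k\in K_N$, and put $h_n(k)=\delta1+k(w_n)\in N$. We claim that $h_n(k)\ge0$, and that for every projection $p\in N$,
\begin{equation}\label{key}
\dist(kp,N\otimes E)\le\|p\,h_n(k)\,p\|^{1/2}.
\end{equation}
Let $P'\le P$ be finite rank projections on $H$ with $P'\le p$. The compression $PkP$ equals $I_l\otimes e+y$ for some $y\in L_l$, and $Ph_n(k)P=\delta I_l+w_n^{(l)}(y)$. This is positive by \eqref{con}, so $h_n(k)\ge0$. Compressing \eqref{con} by $P'$ shows that $yP'$ has norm at most $\|p\,h_n(k)\,p\|^{1/2}$ in $M_l(Y/F_n)$. The same bound then holds for $PkP'$ in $M_l(E/G_n)$, where $G_n=\bC e+F_n$.

Taking the supremum over $P$ and $P'$, we see that the restriction of $kp$ to $G_n^\perp=(E/G_n)^*$ has completely bounded norm at most $\|p\,h_n(k)\,p\|^{1/2}$. By injectivity this restriction extends to a map $u:E^*\to N$ with the same bound. The map $kp-u$ vanishes on $G_n^\perp$ and $G_n$ is finite dimensional, so $kp-u\in N\otimes G_n$. This proves \eqref{key}.

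\smallskip
\emph{Step 5: conclusion.} Let $x\in N(E)_{\sa}$ be nonmeasurable. There are a normal state $\omega$ and $\epsilon>0$, not depending on $\delta$, such that $\dist(xq^\perp,N\otimes E)\ge\epsilon$ for all projections $q$ with $\omega(q)<\epsilon$. Suppose that $x=y_1-y_2$, with $y_i\in N(E)_+$ and $y_1(1)+y_2(1)\le T$. Then
\[
k_i=T^{-1}\big(y_i+(T-y_i(1))\otimes e\big)\in K_N,\qquad x-T(k_1-k_2)\in N\otimes E .
\]
Apply \eqref{cheb} to $b_n=h_n(k_1)+h_n(k_2)$ with $\gamma=\epsilon/(3T)$. By \eqref{key}, the resulting projection $q$ satisfies $\dist(xq^\perp,N\otimes E)\le2T\gamma<\epsilon$. Therefore $\epsilon\le\omega(q)\le\gamma^{-2}\omega(b_n)$ for all $n$. But $\omega\circ(k_1+k_2)\in E$, so $\inf_n\omega(b_n)\le2\delta$ by \eqref{null}. Hence
\[
\epsilon^3\le18\,\delta\,T^2 .
\]
In case (1) this is impossible. So every difference of positive elements is measurable, and the converse is Theorem \ref{main}. In case (2) we get $\bn{x}\ge(\epsilon^3/(18\delta))^{1/2}$. On the other hand $\tn{x}\le129\|x\|$, by \eqref{129} applied to the finite compressions of $x$. It remains to take $\delta$ small.
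\end{proof}

{\bf Remark.} If only $\Phi_0$ is used, then $L_l$ is the unit ball of $M_l(Y)_{\sa}$, and Steps 2 and 3 show that every nonzero operator $*$-space has an equivalent nc base.

\begin{cor}\label{dich}
Let $E$ be a nonzero operator $*$-space, and let $N$ be injective with separable predual. The following are equivalent:
\begin{enumerate}
\item[(i)] The base norm formula holds at level $N$ for every equivalent nc base on $E$.
\item[(ii)] There is $t<\infty$ such that $\bn{\cdot}\le t\tn{\cdot}$ on $N(E)_{\sa}$ for every equivalent nc base on $E$, with norm $\tn{\cdot}$.
\item[(iii)] Either $E$ is reflexive, or all elements of $N(E)$ are measurable.
\end{enumerate}
If $E$ is separable, these hold if and only if $N(E)_{\sa}=N(E)_+-N(E)_+$ for every equivalent nc base on $E$.
\end{cor}

\begin{proof}
If $E$ is reflexive then every bounded map $E^*\to N$ is normal. In this case (i) holds, for every injective $N$, by Wittstock's theorem \cite{Wit}: a selfadjoint complete contraction from an operator system into $N$ is a difference of completely positive maps whose sum is contractive. If all elements are measurable then (i) follows from Theorem \ref{main}. Trivially (i) implies (ii). If (iii) fails then some selfadjoint element is nonmeasurable, by Lemma \ref{mod}, and Theorem \ref{sharp} gives the remaining implications.
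\end{proof}

\begin{cor}\label{card}
Let $E$ be a nonzero operator $*$-space. Then \eqref{bnf} holds at all cardinal levels, for every equivalent nc base on $E$, if and only if $E$ is reflexive or all bounded columns over $E$ converge. Otherwise it fails at level $\aleph_0$ for some equivalent nc base.
\end{cor}

\begin{proof}
Sufficiency follows from Corollary \ref{cols} and the reflexive case above. For necessity use Corollary \ref{dich} with $N=M_{\aleph_0}$, and Proposition \ref{ident}(1).
\end{proof}

\section{Some examples}\label{ex}

\subsection{A function system}

Let $D$ be the set of finitely supported points of $\{0,1\}^{\bN}$, and let $v_n\in\ell^\infty(D)$ be the $n$th coordinate function. The map $(\lambda,a)\mapsto\lambda1+\sum_na_nv_n$, from $\bC\oplus\ell^1=(\bC\oplus c_0)^*$ to $\ell^\infty(D)$, is weak* continuous and bounded below. So its range $V$ is a weak* closed function system in which $v_n\to0$ weak*. Its predual $E_0$ is a nc base norm space isomorphic to $c_0$. Since $D$ is dense in $\{0,1\}^{\bN}$, we may also view $V$ as a subsystem of $L^\infty(\mu)$, where $\mu$ is the fair coin measure.

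The next result may be compared with the theory of projective operator spaces in \cite{Ble}.

\begin{theorem}\label{levels}
For a von Neumann algebra $N$ the following are equivalent:
\begin{enumerate}
\item[(i)] The base norm formula holds at level $N$ for every nc base norm space.
\item[(ii)] $N(E_0)_{\sa}=N(E_0)_+-N(E_0)_+$.
\item[(iii)] $N$ is a direct product of finite dimensional matrix algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} and Proposition \ref{ident}(4) show that (iii) implies (i). Clearly (i) implies (ii).

A bounded weak* null sequence $(b_n)$ in $N_{\sa}$ defines a normal selfadjoint map $x:V\to N$, by $x(\lambda1+\sum_na_nv_n)=\sum_na_nb_n$. Suppose that $x=y-z$ with $y,z$ normal and positive. Then $(y(v_n))$ and $(z(v_n))$ are bounded, positive and weak* null, hence strongly null. So $b_n\to0$ strongly.

If (iii) fails, then $N$ contains a weak* closed, possibly nonunital, copy of $L^\infty[0,1]$ or of $B(\ell^2)$. In the first case let $(b_n)$ be the Rademacher functions. Then $x$ has commutative range, so it is completely bounded. In the second case let $b_n=e_{n0}+e_{0n}$. For $v=\lambda1+\sum_na_nv_n$ we have $a_n=2\int v\,(2v_n-1)\,d\mu$, and the functions $2v_n-1$ are orthonormal. So the column map $v\mapsto\sum_na_ne_{n0}$ is twice a corner of the representation of $V$ on $L^2(\mu)$, and again $x$ is completely bounded. In neither case does $b_n\to0$ strongly. Thus (ii) fails.
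\end{proof}

{\bf Remark.} The same $V$ is weak* closed in $L^\infty(\mu)$, since $2v_n-1\to0$ weak* there. This gives it a second predual, for which $\tau=\int\cdot\,d\mu$ is normal. Flipping all coordinates shows that $0\le v\le2\tau^{(l)}(v)\otimes1$ for $v\in M_l(V)_+$. It follows that $2\tau(\cdot)1\pm x$ is completely positive for every selfadjoint complete contraction $x:V\to N$. So for this predual $\bn{x}\le2\|x\|$ at every level, in contrast with $E_0$.

\subsection{Nc base norm spaces on a given Banach space}

Let $X$ be an infinite dimensional real Banach space. We say that a space $E$ is \emph{built on} $X$ if $E_{\sa}$ is isomorphic to $X$. Any uniformly bounded sequence of real linear maps $S_n:X\to B(H_n)_{\sa}$ determines an operator $*$-space built on $X$. Namely, take the complex span of the image of $X$ under
\begin{equation}\label{emb}
y\mapsto\big(\hat y,(S_ny)_n\big)\in C({\rm Ball}(X^*))\oplus\prod_nB(H_n).
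\end{equation}
The \emph{weak norm} of a family $(b_i)$ in $X$ is $\sup\{(\sum_i\psi(b_i)^2)^{1/2}:\psi\in{\rm Ball}(X^*)\}$. This is the norm of the corresponding operator from $\ell^2$ to $X$. Consider the following condition, referring to \cite{DJT} for summing operators:

\smallskip
\noindent(C)\quad Every operator $X\to\ell^2$ is $2$-summing, and every operator $\ell^2\to X$ is compact.

\begin{lemma}\label{C}
Condition {\rm(C)} holds if and only if all bounded columns converge in every operator $*$-space built on $X$.
\end{lemma}

\begin{proof}
Assume (C), and let $E\subset B(H)$ be built on $X$. Functionals are completely bounded, so the real and imaginary parts of a bounded column have finite weak norm. It therefore suffices to show that a sequence $(b_i)$ in $X$ of finite weak norm is a convergent column. By compactness, the weak norms of its tails tend to $0$. By the closed graph theorem, the maps $y\mapsto y\xi$, for unit vectors $\xi\in H$, have uniformly bounded $2$-summing norms. Hence the column norms $\sup_\xi(\sum_{i>m}\|b_i\xi\|^2)^{1/2}$ of the tails tend to $0$.

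Conversely, a noncompact operator $\ell^2\to X$ gives a bounded nonconvergent column for \eqref{emb} with all $S_n=0$. Suppose instead that a contraction $T:X\to\ell^2$ is not $2$-summing. Choose successively finite families $(b_i)_{i\in I_n}$ with $\sum_{I_n}\|Tb_i\|^2=1$ and weak norm at most $2^{-n}d_n^{-1/2}$, where $d_n=1+\sum_{m<n}|I_m|$. Then $\sum_{I_n}\|PTb_i\|^2\le4^{-n}$ for every projection $P$ of rank less than $d_n$.

Let $Q_n$ be the projection onto the span of the $Tb_i$ for $i\in I_1\cup\dots\cup I_n$. Put $P_n=Q_n-Q_{n-1}$, with $Q_0=0$. The sum $\sum_{I_m}\|P_nTb_i\|^2$ is $0$ for $m<n$, lies in $[\frac34,1]$ for $m=n$, and is at most $4^{-m}$ for $m>n$. Define $S_n$ on $\bC\oplus\ell^2$ by
\[
S_ny=\begin{bmatrix}0&(P_nTy)^*\\P_nTy&0\end{bmatrix}.
\]
Then $\|\sum_iS_n(b_i)^2\|=\sum_i\|P_nTb_i\|^2$ for any finite set of indices. So in the space \eqref{emb} the column $(b_i)$ is bounded, while each block $I_n$ has norm at least $\sqrt3/2$.
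\end{proof}

The next lemma uses anticommuting unitaries, which are a familiar device for separating operator space structures on a Banach space (see \cite{Pau}).

\begin{lemma}\label{spin}
Let $N\ne0$ have separable predual and no type {\rm I} summand. There is an operator $*$-space $E$ built on $X$ such that $N(E)$ contains a nonmeasurable element.
\end{lemma}

\begin{proof}
By \cite[Theorem 11.1]{HS}, $N$ has a faithful normal state $\varphi$ whose centralizer is of type ${\rm II}_1$. The centralizer then contains a sequence $(c_j)$ of anticommuting selfadjoint unitaries. These are orthonormal in $L^2(N,\varphi)$. The right multiplications $c_j'$ by $c_j$ are anticommuting selfadjoint unitaries on this Hilbert space, commuting with $N$. Recall that $\|\sum_jt_jc_j\|=(\sum_jt_j^2)^{1/2}$ for real $t_j$, and likewise for the $c_j'$.

By Dvoretzky's theorem and Mazur's construction, $X$ contains a normalized basic sequence $(y_j)$, split into consecutive blocks $I_n$ of length $4^n$, each of weak norm at most $2$. Extend the biorthogonal functionals to $y_j^*\in X^*$ with $C=\sup_j\|y_j^*\|<\infty$. For $j\in I_n$ put $b_j=2^{-n}y_j$ and $\xi_j=2^{-n}y_j^*$. Then $\sum_{I_n}\xi_j(y)^2\le C^2\|y\|^2$ for $y\in X$. Define $E$ by \eqref{emb}, with $S_ny=\sum_{I_n}\xi_j(y)c_j'$.

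Consider the partial sums of $\sum_n\sum_{I_n}c_j\otimes b_j$. Their norm in the commutative summand of \eqref{emb} is at most $2$. In the $n$th summand they equal $0$ or $4^{-n}\sum_{I_n}c_j\otimes c_j'$, which is a contraction. As maps $E^*\to N$ they converge in the operator norm, since the weak norms of the blocks of $(b_j)$ are summable. So their limit $x$ lies in $N(E)_{\sa}$, and $x(\xi_j)=4^{-n}c_j$ for $j\in I_n$.

For $z\in N(E)$ put $\lambda_n(z)=\sum_{I_n}\varphi(z(\xi_j)c_j)$. Let $B_n$ be the finite dimensional $C^*$-algebra generated by the $c_j'$ for $j\in I_n$. Since $S_n$ is completely contractive on $E$, the element $\sum_{I_n}\xi_j\otimes c_j'$ is a contraction in $E^*\otimes_{\min}B_n$. So $\sum_{I_n}z(\xi_j)\otimes c_j'$ has norm at most $\|z\|$ in $N\otimes B_n$. Applying the product $*$-homomorphism, and then the vector state of $\varphi$, gives $|\lambda_n(z)|\le\|z\|$. For $a\in N$ and $y\in X$, Bessel's inequality gives
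\[
|\lambda_n(a\otimes y)|\le C\|y\|\Big(\sum_{I_n}|\varphi(ac_j)|^2\Big)^{1/2}\to0 .
\]
However, for any projection $q$ we have $\lambda_n(xq^\perp)=4^{-n}\sum_{I_n}\varphi(c_jq^\perp c_j)=\varphi(q^\perp)$. Thus $\dist(xq^\perp,N\otimes E)\ge1-\varphi(q)$, and $x$ is not measurable.
\end{proof}

\begin{theorem}\label{banach}
Let $X$ be an infinite dimensional real Banach space, and let $N$ be a von Neumann algebra with separable predual. The base norm formula holds at level $N$ for every nc base norm space built on $X$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $X$ is reflexive and $N$ is injective.
\item[(b)] $N$ is of type {\rm I}; either $N$ is atomic or $X$ has the RNP; and either $N$ is finite or $X$ satisfies {\rm(C)}.
\end{enumerate}
It holds at all cardinal levels, for all such spaces, if and only if $X$ is reflexive or satisfies {\rm(C)}.
\end{theorem}

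\begin{proof}
Case (a) is covered by Corollary \ref{dich}. In case (b), $N$ is a product of algebras $M_n$ and $L^\infty[0,1]\bar\otimes M_n$ with $n\le\aleph_0$. All elements of $N(E)$ are measurable by Proposition \ref{ident} and Lemma \ref{C}, so Theorem \ref{main} applies.

For the converse, suppose first that $N$ is not injective. By the last paragraph of the proof of Theorem \ref{main}, there is a selfadjoint $T:\ell^\infty_n\to N$ with $\bn{T}>\|T\|_{\rm cb}$. Write $X\cong\bR^n\oplus X'$. By the Remark after Theorem \ref{sharp} there is a nc base norm space $E'$ built on $X'$. The predual of the operator system $\ell^\infty_n\oplus(E')^*$ is built on $X$. The formula fails for the map $T\oplus0$ on this system, since a decomposition of it restricts to one of $T$.

Now let $N$ be injective and $X$ nonreflexive. Suppose that $N_0\subset N$ is a weak* closed $*$-subalgebra which is the range of a normal completely positive contractive projection. Then failure of the formula at level $N_0$ implies failure at level $N$, since decompositions can be projected into $N_0$. If (b) fails, there is such an $N_0$ of one of three kinds:
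\begin{itemize}
\item a nonzero summand of $N$ with no type I part;
\item a copy of $L^\infty[0,1]$, where $X$ lacks the RNP;
\item a copy of $M_{\aleph_0}$, where $X$ fails (C).
\end{itemize}
By Lemma \ref{spin}, Proposition \ref{ident}(2), or Lemma \ref{C} respectively, there is an operator $*$-space $E$ built on $X$ with a nonmeasurable element in $N_0(E)$. Corollary \ref{dich} then provides a nc base for which the formula fails.

The last assertion follows from Corollary \ref{card} and Lemma \ref{C}.
\end{proof}

{\bf Remark.} The space $\ell^1$ has the RNP, and it satisfies (C) by the theorems of Grothendieck and Schur (see \cite{DJT}). So \eqref{bnf} holds at all cardinal levels for every nc base norm space built on $\ell^1$, although for some of these spaces the formula fails over the hyperfinite ${\rm II}_1$ factor. By contrast, the trace class is nonreflexive and contains a bounded nonconvergent column. By Theorem \ref{sharp} it has an equivalent nc base whose cone at level $\aleph_0$ is not even generating.

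\end{document}
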